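\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\w}{\mathrm w}
\newcommand{\ut}{\tilde u}
\newcommand{\D}{\nabla}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\weakst}{\stackrel{\ast}{\rightharpoonup}}

\begin{document}
\title[Dislocations in nanowires without rigidity estimates]
{Dislocations in nanowire heterostructures: the discrete to continuum
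limit without rigidity estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazzaroni, Palombaro, and Schl\"omerkemper found the Gamma-limit of a planar
atomistic model for two-phase nanowires and showed that thick wires favour
dislocations. Their proofs rest on the geometric rigidity estimate. We give
short, self-contained proofs of both results that use nothing deeper than
Wirtinger's inequality on a single circle. The argument also gives the order of
the limit energy jointly in the thickness and in the residual mismatch.
\end{abstract}
\maketitle

{\small
\noindent{\bf Keywords:} Discrete to continuum, Dimension reduction,
Gamma-convergence, Dislocations, Heterostructures, Isoperimetric inequality.
\par
\noindent{\bf 2020 MSC:} 74B20, 74K10, 74N05, 49J45.
}
\bigskip

\section*{Introduction}

When a nanowire is grown by depositing one crystal on the tip of another, two
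lattices with different spacings have to be matched along a cross-section. The
wire can absorb the mismatch by elastic strain or by forming dislocations, and
the outcome depends on its thickness. This competition was analysed by Ertekin
et al.\ \cite{egcs} in linearised elasticity. M\"uller and Palombaro \cite{mp}
treated it in nonlinear elasticity, building on the rod theory of Mora and
M\"uller \cite{mm}.

Lazzaroni, Palombaro, and Schl\"omerkemper \cite{LPS} studied the problem on a
strip of a triangular lattice, with harmonic bonds and orientation-preserving
deformations. The strip is $k$ lattice distances thick. The ratio of the
spacings of the two phases is $\lambda<1$ at equilibrium and $\rho$ in the
reference configuration, so that $\rho=1$ describes a wire without defects.
Their main result has two parts. First, as the lattice distance tends to zero,
the energies $\Gamma$-converge to a functional that equals a transition cost
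$\ga^\lambda(\rho,k)$ on all curves that stretch neither phase, and is infinite
otherwise. Second, $\ga^\lambda(1,k)$ is of order $k^2$, whereas
$\ga^\lambda(\lambda,k)$ is of order $k$. The rigidity estimate of Friesecke,
James, and M\"uller \cite{fjm} is used three times in the proof: to identify the
limit deformations, to prove the liminf inequality, and to obtain the quadratic
lower bound by contradiction. It is also the basis of the later work on
three-dimensional lattices \cite{LPS2} and on interactions of longer range
\cite{ALP}.

The purpose of this paper is to prove both parts by elementary means. We never
compare a deformation with one rotation on a large set. We use only that the
side lengths of a positively oriented triangle control all its lengths and its
area (Lemma~\ref{lem:cell}).

After recalling the model in Section~\ref{sec:model}, we show in
Section~\ref{sec:cost} that $\ga^\lambda(\rho,k)$ is comparable to
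$k+(\rho-\lambda)^2k^2$ (Theorem~\ref{thm:scaling}). This contains both growth
rates of \cite{LPS}. For the lower bound in the defect-free case, take a disc
that lies in the phase with the larger spacing, except for a cap beyond the
interface. The cap takes up a larger fraction of the circumference than of the
area. If there were no strain, the image of the circle would therefore be too
short for the area it encloses. We quantify this by the computation in Hurwitz's
proof of the isoperimetric inequality \cite{Hurwitz}. The link between that
inequality and the curvature of a conformal metric is classical \cite{BR}. For
related lower bounds in incompatible elasticity we refer to \cite{KS}, and for
isoperimetric arguments applied to bending energies to \cite{KMP}. Our upper
bound is a discrete variant of an interpolation used in \cite{mp}.

The $\Gamma$-limit is computed in Section~\ref{sec:limit}
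(Theorem~\ref{thm:gamma}). We keep two ideas from \cite{mm,mp,LPS}: the wire can
be cut where it carries little energy, and it can be bent slowly at a vanishing
cost. The cut involves a fixed number of atoms, so compactness in finite
dimensions is enough to carry it out. The bending is given by one formula
(Lemma~\ref{lem:bend}), which yields both the rotational invariance of the cost
and the recovery sequences, with no pieces to be glued.

\section{The atomistic model}\label{sec:model}

We recall the model of \cite{LPS}, written in lattice units. Fix
$\lambda\in(0,1)$, $\rho\in(0,1]$, an integer $k\ge1$, and $L>0$. We identify
$\R^2$ with $\CC$, and multiplication by $p\in\CC$ with the matrix
$(p\,|\,ip)$. Then $SO(2)$ is the unit circle and its convex hull is the closed
unit disc. Let $\w_1:=1$ and $\w_2:=e^{i\pi/3}$. The notation
$x=(\xi_1,\xi_2)$ always means $x=\xi_1\w_1+\xi_2\w_2$, while $\partial_1$,
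$\partial_2$ are the Cartesian derivatives. We set
\[
a^-:=1\,,\qquad a^+:=\mu:=\frac\lambda\rho\,,\qquad
a(x):=\begin{cases}a^-&\text{if }\xi_1<0\,,\\ a^+&\text{if }\xi_1\ge0\,.\end{cases}
\]

\subsection{The lattice and its triangulation}
The reference lattice is the union of two phases,
\[
\LL_\rho:=\{(\xi_1,\xi_2)\in\Z^2\colon\xi_1<0\}\cup
\{(\xi_1,\xi_2)\in\rho\Z^2\colon\xi_1\ge0\}\,.
\]
Let $\TT_\rho$ be a Delaunay triangulation of $\LL_\rho$, which means that no
lattice point lies inside the circumcircle of a triangle. If there are several,
any choice will do. It consists of equilateral triangles of side $1$ in
$\{\xi_1\le-1\}$, equilateral triangles of side $\rho$ in $\{\xi_1\ge0\}$, and
\emph{interfacial} triangles in between.

By a \emph{lattice line} we mean a line $\{\xi_1=\mathrm{const}\}$ that meets
$\LL_\rho$. Each triangle $T$ has a side on a lattice line and the opposite
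vertex on an adjacent one. Moreover, every open disc of radius one meets
$\LL_\rho$. Hence
\begin{equation}\label{eq:shape}
|T|\ge\tfrac{\sqrt3}{4}\rho^2\,,\qquad \operatorname{diam}T\le2\,.
\end{equation}

\subsection{Admissible deformations and their energy}
Let $D$ be one of the strips
\[
S_\infty:=\{0<\xi_2<k\}\,,\qquad S_\e:=S_\infty\cap\{|\xi_1|<L/\e\}\quad(0<\e\le1)\,.
\]
The \emph{cells} of $D$ are the triangles of $\TT_\rho$ that meet $D$. Thus
triangles cut by $\partial D$ are kept whole, as in \cite{LPS2}; they may also
be discarded, see Section~\ref{sec:boundary}. The \emph{atoms} are the vertices
of the cells, and the \emph{bonds} are the pairs of atoms joined by an edge of
$\TT_\rho$. A deformation of $D$ is a map $v$ from the atoms to $\CC$, extended
affinely to each cell. It is \emph{admissible} if $\det\D v>0$ in every cell.

The energy of $v$, denoted by $\E_\infty(v)$ or $\E_\e(v)$, is the sum of the
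costs of the bonds. Let $\{x,x'\}$ be a bond with deformed length
$\ell=|v(x)-v(x')|$. If it lies within one phase, its rest length $a|x-x'|$ is
$1$ or $\lambda$ and its cost is $(\ell-a|x-x'|)^2$. Otherwise it is called
interfacial and its cost is
\begin{equation}\label{eq:interfacial}
\tfrac12(\ell-1)^2+\tfrac12(\ell-\lambda)^2
=\big(\ell-\tfrac{1+\lambda}2\big)^2+\tfrac14(1-\lambda)^2\,.
\end{equation}

The physical wire is $\e S_\e$, deformed by $x\mapsto\e v(x/\e)$. We transfer
this map and its gradient to the fixed domain
$\Om_k:=\{|\xi_1|<L,\ 0<\xi_2<k\}$ by setting
\begin{equation}\label{eq:rescale}
\ut(\xi_1,\xi_2):=\e\,v(\xi_1/\e,\xi_2)\,,\qquad
F(\xi_1,\xi_2):=\D v(\xi_1/\e,\xi_2)\,.
\end{equation}
The field $F$ is denoted by $\D\ut A_\e^{-1}$ in \cite{LPS}. It satisfies
\begin{equation}\label{eq:chain}
\partial_1\ut=F\w_1\,,\qquad \partial_{\w_2}\ut=\e F\w_2\,.
\end{equation}
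Finally, we put $\I_\e(\ut):=\E_\e(v)$ if $\ut$ arises by \eqref{eq:rescale}
from an admissible deformation $v$ of $S_\e$, and $\I_\e:=+\infty$ on the rest
of $W^{1,\infty}(\Om_k;\R^2)$.

\section{The cost of a transition}\label{sec:cost}

The letters $c$, $C$ denote positive constants that depend only on $\lambda$ and
on a positive lower bound for $\rho$. The symbols $O(\cdot)$ and $o(\cdot)$
refer to $\e\to0^+$ with all other data fixed.

\subsection{Lengths and areas in a cell}
We measure the strain of a deformation $v$ by the function
\[
g:=\max_{|\tau|=1}\big|\,|\D v\,\tau|^2-a^2\big|\,,
\]
which is constant in the interior of each cell.

\begin{lemma}\label{lem:cell}
Let $v$ be an admissible deformation with energy $E$. In every cell and for
every unit vector $\tau$,
\begin{equation}\label{eq:pointwise}
|\D v\,\tau|^2\le a^2+g\,,\qquad \det\D v\ge a^2-g\,,\qquad
|\partial_2v-i\partial_1v|^2\le4g\,.
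\end{equation}
Moreover, if $U$ is covered by $n$ cells, then
\begin{equation}\label{eq:g}
\|g\|_{L^\infty}\le C(1+E)\,,\qquad \int_U g\dd x\le C\big(\sqrt{nE}+E\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{eq:pointwise} holds by definition. Being
positive, $\det\D v$ is the product of the singular values of $\D v$. It is thus
at least $\min_{|\tau|=1}|\D v\,\tau|^2\ge a^2-g$. The third inequality follows,
because $|\partial_2v-i\partial_1v|^2=|\partial_1v|^2+|\partial_2v|^2-2\det\D v$.

Now let $T$ be a cell with side vectors $b_1$, $b_2$, $b_3=b_1-b_2$, and let
$E_T$ be the cost of its three sides. In $T$, the number $g$ is the operator
norm of the symmetric matrix $G:=\D v^{\mathsf T}\D v-a^2I$. From the identity
$2b_1\cdot Gb_2=b_1\cdot Gb_1+b_2\cdot Gb_2-b_3\cdot Gb_3$ and from
\eqref{eq:shape} we get
\[
g\le C\sum_{j=1}^3|b_j\cdot Gb_j|
=C\sum_{j=1}^3\big|\,|\D v\,b_j|^2-a^2|b_j|^2\big|\,.
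\]
If $T$ lies in one phase, then $a|b_j|\le1$ and
$\big||\D v\,b_j|-a|b_j|\big|\le\sqrt{E_T}$, so each summand is at most
$2\sqrt{E_T}+E_T$. If $T$ is interfacial, each summand is at most $C(1+E_T)$,
and $E_T\ge c$ by \eqref{eq:interfacial}. In both cases
$g\le C(\sqrt{E_T}+E_T)$. A bond belongs to at most two cells, so \eqref{eq:g}
follows by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Transitions and bending}
A \emph{transition with ends} $R^-,R^+\in SO(2)$ is an admissible deformation
$v$ of $S_\infty$ such that, for some $M>0$, the map $v(x)-a^\pm R^\pm x$ is
constant on $\{\pm\xi_1\ge M\}$. The transition cost is
\[
\ga^\lambda(\rho,k):=\inf\{\E_\infty(v)\colon v\text{ is a transition with ends }R^-=R^+=I\}\,.
\]

\begin{lemma}\label{lem:bend}
Let $v$ be a transition with ends $R^\pm$. Let $\theta\in C^\infty(\R)$ vanish
near $0$ and be constant near $-\infty$ and near $+\infty$. Set
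$p(s):=a^\pm R^\pm e^{i\theta(s)}$ for $\pm s>0$. Then for small $\e$ there are
transitions $v_\e$ with ends $R^\pm e^{i\theta(\pm\infty)}$ such that
$\E_\infty(v_\e)\le\E_\infty(v)+O(\e)$ and, uniformly in $\Om_k$,
\begin{equation}\label{eq:curve}
\e\,v_\e(\xi_1/\e,\xi_2)=\int_0^{\xi_1}p(s)\dd s+O(\e)\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $q(s):=p(s)-a^\pm R^\pm$, $\pm s>0$, vanishes near $0$ and is
smooth on $\R$. At each atom we define
\begin{equation}\label{eq:bend}
v_\e(x):=v(x)+\int_0^{\xi_1}q(\e s)\dd s+q(\e\xi_1)\,\xi_2\w_2\,.
\end{equation}
For small $\e$ we have $v_\e=v$ at the atoms in $\{|\xi_1|\le M+1\}$. Every cell
or bond that is not contained in this set lies in one of the sets
$\{\pm\xi_1\ge M\}$. For a bond $\{x,x'\}$ there,
\[
v_\e(x')-v_\e(x)=p(\e\xi_1)(x'-x)+r\,,
\]
where
\[
r=\int_{\xi_1}^{\xi_1'}\big(q(\e s)-q(\e\xi_1)\big)\dd s
+\big(q(\e\xi_1')-q(\e\xi_1)\big)\xi_2'\w_2=O(\e)\,.
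\]
Since $|p|=a^\pm$, the gradient on these cells is within $O(\e)$ of
$a^\pm SO(2)$, so $v_\e$ is admissible. For the same reason the bond costs at
most $|r|^2=O(\e^2)$. As $q'$ has compact support, $r=0$ for all but $O(1/\e)$
bonds. This identifies the ends of $v_\e$ and proves the energy bound. Finally,
$v(x)-a^\pm R^\pm\xi_1$ is bounded on $\{\pm\xi_1\ge0\}$, so \eqref{eq:bend}
gives \eqref{eq:curve} at the rescaled atoms, and hence everywhere.
\end{proof}

\begin{corollary}\label{cor:ends}
For all $R^-,R^+\in SO(2)$, the infimum of $\E_\infty$ over the transitions with
ends $R^\pm$ equals $\ga^\lambda(\rho,k)$.
\end{corollary}

\begin{proof}
The values $\theta(\pm\infty)$ in Lemma~\ref{lem:bend} are arbitrary.
\end{proof}

\subsection{Comparison of defect-free and dislocated wires}
The next lemma is Wirtinger's inequality in the form used by Hurwitz
\cite{Hurwitz}. The symbol $\fint$ denotes the mean value.

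\begin{lemma}\label{lem:circle}
Let $v$ be continuous and piecewise affine on a closed disc $B$, and let $\tau$
be the unit tangent to $\partial B$. Then
\[
\fint_B\det\D v\le\fint_{\partial B}|\D v\,\tau|^2\,.
\]
\end{lemma}

\begin{proof}
Let $B$ have centre $z$ and radius $r$, and write
$f(t):=v(z+re^{it})=\sum_{n\in\Z}f_ne^{int}$. By the formulas of Green and
Parseval,
\[
\int_B\det\D v=\frac12\operatorname{Im}\int_0^{2\pi}\bar ff'\dd t
=\pi\sum_n n|f_n|^2\le\pi\sum_n n^2|f_n|^2
=\pi r^2\fint_{\partial B}|\D v\,\tau|^2\,.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:scaling}
For every $k\ge1$,
\[
c\,\big(k+(\rho-\lambda)^2k^2\big)\le\ga^\lambda(\rho,k)
\le C\,\big(k+(\rho-\lambda)^2k^2\big)\,.
\]
\end{theorem}

\begin{proof}
Since $\rho-\lambda=\rho(1-\mu)$, we may replace $\rho-\lambda$ by $1-\mu$.

\emph{Lower bound.} Let $v$ be a transition with energy $E$. There are at least
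$k$ interfacial bonds, so $E\ge ck$ by \eqref{eq:interfacial}. It remains to
prove that $E\ge c(1-\mu)^2k^2$, and for this we may assume $E\le k^2$.

Let $h:=k/20$. Starting from the point $(0,k/4)$, move a distance $h$
perpendicularly to the line $\{\xi_1=0\}$, towards the side where $a$ is larger
(either side if $\mu=1$). Let $B_r$ be the disc of radius $r$ about the point
reached. Since $4h<\frac{\sqrt3}2\cdot\frac k4$, we have
$B_{3h}\subset\{0<\xi_2<k/2\}$. Choose $r\in(2h,3h)$ such that
$\int_{\partial B_r}g\le\frac1h\int_{B_{3h}}g$. By \eqref{eq:pointwise} and
Lemma~\ref{lem:circle}, $\fint_{B_r}(a^2-g)\le\fint_{\partial B_r}(a^2+g)$, and
therefore
\begin{equation}\label{eq:key}
\fint_{B_r}a^2-\fint_{\partial B_r}a^2
\le\fint_{B_r}g+\fint_{\partial B_r}g\le\frac1{2\pi h^2}\int_{B_{3h}}g\,.
\end{equation}
Let $\phi:=\arccos(h/r)$. The line $\{\xi_1=0\}$ cuts off the fraction
$\phi/\pi$ of the circle and the fraction $(\phi-\sin\phi\cos\phi)/\pi$ of the
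disc. The left-hand side of \eqref{eq:key} thus equals
$|1-\mu^2|\sin\phi\cos\phi/\pi$. Here $\sin\phi\cos\phi>\frac14$, because
$\frac13<\cos\phi<\frac12$. The disc $B_{3h}$ is covered by $Ck^2$ cells, so
\eqref{eq:g} gives
\[
|1-\mu|\,h^2\le|1-\mu^2|\,h^2\le2\int_{B_{3h}}g\le C\big(k\sqrt E+E\big)\le Ck\sqrt E\,,
\]
which is the required estimate.

\emph{Upper bound.} Let $\psi(s)$ equal $1$ for $s\le0$, equal $\mu$ for
$s\ge k$, and be affine on $[0,k]$. At the atoms we set
\[
v(x):=a(x)\,\xi_1\w_1+\psi(\xi_1)\,\xi_2\w_2\,.
\]
This map sends the lattice lines to lines parallel to $\w_2$. It preserves their
order and the order of the atoms on each of them, so it is admissible. It is the
identity on $\{\xi_1\le0\}$, where only the interfacial bonds contribute, with a
total cost of at most $Ck$. On $\{\xi_1\ge0\}$ we have
$v(x)-\mu x=(\psi(\xi_1)-\mu)\xi_2\w_2$. This function vanishes for $\xi_1\ge k$
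and changes by at most $C|1-\mu|$ along a bond, as $|\psi'|\le|1-\mu|/k$. Hence
$v$ is a transition, and at most $Ck^2$ further bonds contribute, each with a
cost of at most $C(1-\mu)^2$.
\end{proof}

Taking $\rho=1$ and $\rho=\lambda$ we obtain
\cite[Propositions~2.5 and~2.7, Corollary~2.8]{LPS}.

\begin{corollary}\label{cor:disl}
We have $ck^2\le\ga^\lambda(1,k)\le Ck^2$ and
$ck\le\ga^\lambda(\lambda,k)\le Ck$. In particular,
$\ga^\lambda(1,k)>\inf_\rho\ga^\lambda(\rho,k)$ for all large $k$.
\end{corollary}

\section{The limit problem}\label{sec:limit}

In this section $\lambda$, $\rho$, and $k$ are fixed, and we write
$\ga:=\ga^\lambda(\rho,k)$. The limit deformations will be the elements of
\[
\A:=\big\{u\in W^{1,\infty}(\Om_k;\R^2)\colon
\partial_{\w_2}u=0\text{ and }|\partial_1u|\le a\text{ a.e.\ in }\Om_k\big\}\,.
\]
The maps $\ut_\e$, $v_\e$, and $F_\e$ are always related by \eqref{eq:rescale}.

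\subsection{Compactness and liminf inequality}

\begin{theorem}\label{thm:lower}
Let $\I_\e(\ut_\e)$ be bounded along a sequence $\e\to0^+$. Then $F_\e$ and
$\D\ut_\e$ are bounded in $L^\infty(\Om_k)$, and there is $u\in\A$ such that,
along a subsequence,
\[
\ut_\e-\ut_\e(0)\weakst u\ \text{ in }W^{1,\infty}\,,\qquad
F_\e\weakst(\partial_1u\,|\,i\partial_1u)\ \text{ in }L^\infty\,.
\]
In particular, the limit of $F_\e$ does not depend on $\xi_2$ and takes values
in the convex hull of $a\,SO(2)$. Moreover, $\liminf_{\e}\I_\e(\ut_\e)\ge\ga$.
\end{theorem}

\begin{proof}
Let $g_\e(\xi_1,\xi_2)$ be the strain $g$ of $v_\e$ at $(\xi_1/\e,\xi_2)$. The
strip $S_\e$ has $O(1/\e)$ cells, so by \eqref{eq:g} the functions $g_\e$ are
uniformly bounded and $\int_{\Om_k}g_\e=O(\sqrt\e)$. By \eqref{eq:pointwise} and
\eqref{eq:chain}, $F_\e$ and $\D\ut_\e$ are bounded, and a subsequence of
$\ut_\e-\ut_\e(0)$ converges weakly* to some $u$ with $\partial_{\w_2}u=0$. From
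$|\partial_1\ut_\e|^2\le a^2+g_\e$ and weak lower semicontinuity we get
$\int_U|\partial_1u|^2\le\int_Ua^2$ for every measurable $U\subset\Om_k$. Hence
$u\in\A$. The first column of $F_\e$ is $\partial_1\ut_\e$, and the limit of the
second is determined by the last inequality in \eqref{eq:pointwise}.

To prove the lower bound, we start again from a subsequence that realises the
liminf. By a \emph{slice} we mean the union of the cells between two consecutive
lattice lines. The number of slices in each of the sets
$\{2\le\pm\xi_1\le L/\e\}$ is of order $1/\e$, and a bond lies in at most two
slices. So these sets contain slices $K_\e^\pm$ whose bonds cost $O(\e)$ in
total. Write $K_\e^\pm=x_\e^\pm+K^\pm$, where $x_\e^\pm$ is an atom of
$K_\e^\pm$ and $K^\pm$ does not depend on $\e$.

The maps $v_\e(x_\e^\pm+\cdot)-v_\e(x_\e^\pm)$ are bounded at the finitely many
vertices of $K^\pm$, so they converge along a subsequence. In the limit all
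bonds have their rest length and the Jacobian is nonnegative. The gradient of
the limit thus lies in $a^\pm SO(2)$ in each cell. Two such matrices that agree
on a common side are equal, so the limit is $x\mapsto a^\pm R^\pm x$ for some
$R^\pm\in SO(2)$. In other words,
\[
\max_{K_\e^\pm}|v_\e-f_\e^\pm|\to0\,,\qquad\text{where }\
f_\e^\pm(x):=v_\e(x_\e^\pm)+a^\pm R^\pm(x-x_\e^\pm)\,.
\]

Define a deformation $\bar v_\e$ of $S_\infty$ as $f_\e^\pm$ at the atoms on the
outer lattice line of $K_\e^\pm$ and beyond it, and as $v_\e$ at all other
atoms. On $K_\e^\pm$ we have $\D\bar v_\e=a^\pm R^\pm+o(1)$. For small $\e$ the
cells of these two slices therefore keep their orientation, and their bonds cost
$o(1)$. The bonds beyond the slices cost nothing. Hence $\bar v_\e$ is a
transition, and Corollary~\ref{cor:ends} yields
$\ga\le\E_\infty(\bar v_\e)\le\I_\e(\ut_\e)+o(1)$.
\end{proof}

\subsection{Recovery sequences}

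\begin{proposition}\label{prop:upper}
For every $u\in\A$ there are maps $\ut_\e$ such that $\ut_\e\weakst u$ in
$W^{1,\infty}$, $F_\e\weakst(\partial_1u\,|\,i\partial_1u)$ in $L^\infty$, and
$\limsup_{\e\to0^+}\I_\e(\ut_\e)\le\ga$.
\end{proposition}

\begin{proof}
We regard $u$ as a function of $s=\xi_1\in(-L,L)$, and we may assume $u(0)=0$.
Write $u'=a\,e^{i\alpha}\cos\beta$ with bounded measurable real functions
$\alpha$ and $\beta$. Let $\sigma_n(s):=\operatorname{sign}\sin(ns)$ and
$\theta_n:=\alpha+\sigma_n\beta$. Since $\sigma_n\weakst0$,
\[
a\,e^{i\theta_n}=u'+i\sigma_n\,a\,e^{i\alpha}\sin\beta\weakst u'\,,
\]
so the primitives converge uniformly. Fix $\eta>0$. Taking $n$ large and
approximating $\theta_n$ in $L^1$, we find
$\theta\in C_c^\infty((-L,L)\setminus\{0\})$ such that
\[
\sup_{|t|<L}\Big|u(t)-\int_0^ta\,e^{i\theta}\dd s\Big|<\eta\,.
\]
Apply Lemma~\ref{lem:bend} to this $\theta$ and to a transition $v$ with ends
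$R^\pm=I$ and $\E_\infty(v)<\ga+\eta$. Restricting $v_\e$ to the cells of
$S_\e$, we obtain for all small $\e$
\[
\|\ut_\e-u\|_{L^\infty}<2\eta\,,\qquad \I_\e(\ut_\e)<\ga+2\eta\,.
\]
Now let $\eta=\eta(\e)$ tend to zero sufficiently slowly. Then $\ut_\e\to u$
uniformly and $\limsup_\e\I_\e(\ut_\e)\le\ga$. The energies being bounded, both
weak* limits follow from Theorem~\ref{thm:lower}.
\end{proof}

We can now conclude the proof of \cite[Theorem~3.3]{LPS}.

\begin{theorem}\label{thm:gamma}
Let $\lambda\in(0,1)$, $\rho\in(0,1]$, and $k\ge1$. As $\e\to0^+$, the
$\Gamma$-limit of $\I_\e$ for the weak* convergence in
$W^{1,\infty}(\Om_k;\R^2)$ is
\[
\I(u)=\begin{cases}\ga^\lambda(\rho,k)&\text{if }u\in\A\,,\\
+\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Let $\ut_\e\weakst u$ with $\liminf_\e\I_\e(\ut_\e)<+\infty$.
Theorem~\ref{thm:lower}, applied to a subsequence realising the liminf, shows
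that $u\in\A$ and that the liminf is at least $\ga$. The limsup inequality is
Proposition~\ref{prop:upper} if $u\in\A$ and is trivial otherwise.
\end{proof}

\section{Remarks and variants}

\subsection{Triangles cut by the boundary}\label{sec:boundary}
In the preprint version of \cite{LPS} the atoms are the lattice points of the
closed strip. A triangle cut by the boundary then has a vertex that carries no
energy, and a convention is needed to control the gradient on it. We have kept
such triangles whole, as the same authors do in \cite[Section~2.2]{LPS2}. One
can instead discard them, which leaves the atoms and the energy of \cite{LPS}
unchanged. The proofs cover this choice too.

Indeed, by the Delaunay property, the interfacial triangle with vertices
$(-1,j)$ and $(-1,j+1)$ has its third vertex at $(0,t)$, where $t$ is a point of
$\rho\Z$ nearest to $j$. Put $k':=\rho\lfloor k/\rho\rfloor\ge k/2$. It follows
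that $\TT_\rho$ has edges from $(-1,0)$ to $(0,0)$ and from $(-1,k)$ to
$(0,k')$. The remaining cells of $S_\infty$ thus fill the region between
$\{\xi_2=0\}$ and a polygonal line that runs at $\xi_2=k$ on the left and at
$\xi_2=k'$ on the right. This region contains at least $k$ interfacial bonds, as
well as the disc used in Theorem~\ref{thm:scaling}.

To define $\ut_\e$ on all of $\Om_k$, extend $v_\e$ constantly along $\w_2$, and
then constantly along $\w_1$ beyond the last slices. This preserves the
Lipschitz bound up to a constant factor, so $\partial_{\w_2}u=0$ still holds in
the whole of $\Om_k$. Nothing else changes, except that the statements on $g_\e$
and on the limit of $F_\e$ are to be read in $\{\xi_2<k'\}$. If $k/\rho$ is an
integer, and in particular if $\rho=1$, the two conventions give the same
$\ga^\lambda(\rho,k)$.

\subsection{Scope of the argument}
The orientation constraint enters the quadratic lower bound only through the
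inequality $\det\D v\ge a^2-g$. Without the constraint that bound is false, see
\cite[Section~4.2]{LPS}. Our argument also uses that the two phases differ by a
dilation and that the cells are planar triangles. We have not treated the
three-dimensional variant outlined in \cite[Section~5]{LPS} and developed in
\cite{LPS2}, where the octahedral cells require a separate analysis.

\begin{thebibliography}{99}

\bibitem{ALP} R.~Alicandro, G.~Lazzaroni, and M.~Palombaro,
\emph{Interactions beyond nearest neighbours and rigidity of discrete energies:
a compactness result and an application to dimension reduction},
arXiv:1601.05968 (2016).

\bibitem{BR} E.~F.~Beckenbach and T.~Rad\'o,
\emph{Subharmonic functions and surfaces of negative curvature},
Trans. Amer. Math. Soc. \textbf{35} (1933), 662--674.

\bibitem{egcs} E.~Ertekin, P.~A.~Greaney, D.~C.~Chrzan, and T.~D.~Sands,
\emph{Equilibrium limits of coherency in strained nanowire heterostructures},
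J. Appl. Phys. \textbf{97} (2005), 114325.

\bibitem{fjm} G.~Friesecke, R.~D.~James, and S.~M\"uller,
\emph{A theorem on geometric rigidity and the derivation of nonlinear plate
theory from three-dimensional elasticity},
Comm. Pure Appl. Math. \textbf{55} (2002), 1461--1506.

\bibitem{Hurwitz} A.~Hurwitz,
\emph{Sur le probl\`eme des isop\'erim\`etres},
C. R. Acad. Sci. Paris \textbf{132} (1901), 401--403.

\bibitem{KMP} R.~Kupferman, C.~Maor, and D.~Padilla-Garza,
\emph{The Willmore energy and curvature concentration},
arXiv:2511.18982 (2025).

\bibitem{KS} R.~Kupferman and Y.~Shamai,
\emph{Incompatible elasticity and the immersion of non-flat Riemannian manifolds
in Euclidean space}, Israel J. Math. \textbf{190} (2012), 135--156.

\bibitem{LPS} G.~Lazzaroni, M.~Palombaro, and A.~Schl\"omerkemper,
\emph{A discrete to continuum analysis of dislocations in nanowire
heterostructures}, Commun. Math. Sci. \textbf{13} (2015), 1105--1133.
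Statements are numbered as in the preprint arXiv:1308.3505 (2013).

\bibitem{LPS2} G.~Lazzaroni, M.~Palombaro, and A.~Schl\"omerkemper,
\emph{Rigidity of three-dimensional lattices and dimension reduction in
heterogeneous nanowires}, Discrete Contin. Dyn. Syst. Ser. S \textbf{10} (2017),
119--139; arXiv:1501.07505.

\bibitem{mm} M.~G.~Mora and S.~M\"uller,
\emph{Derivation of a rod theory for multiphase materials},
Calc. Var. Partial Differential Equations \textbf{28} (2007), 161--178.

\bibitem{mp} S.~M\"uller and M.~Palombaro,
\emph{Derivation of a rod theory for biphase materials with dislocations at the
interface}, Calc. Var. Partial Differential Equations \textbf{48} (2013),
315--335; arXiv:1201.4290.

\end{thebibliography}
\end{document}
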